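# The completion of a continuous inverse algebra need not be a continuous inverse algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a continuous inverse algebra the units form an open set on which inversion is continuous, so they form a Lie group. Neeb asked whether this property passes to the completion. We show that it does not. The union of the matrix algebras $M_{2^n}(\mathbb C)$ carries a nuclear, metrizable, locally m-convex topology for which it is a continuous inverse algebra, while its completion contains an element with spectrum $\mathbb C$. A second counterexample is quasi-complete. Its units form a regular, locally exponential Lie group whose completed Lie algebra belongs to no locally exponential Lie group.

### Table of contents

1. Introduction
2. Continuous inverse algebras
3. A metrizable counterexample
4. A quasi-complete counterexample
5. Consequences for Lie groups

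## 1. Introduction

Continuous inverse algebras go back to Waelbroeck [11]. They keep much of the spectral theory of Banach algebras, and they include algebras of smooth functions and of smooth operators which are not normable. Their unit groups are the linear groups of infinite dimensional Lie theory. If the algebra is Mackey complete, then the unit group is locally exponential [4]. If it is also locally m-convex, then the unit group is regular [5].

Since these theorems need some completeness, one would like to pass to the completion whenever an algebra lacks it. Whether the completion of a continuous inverse algebra is again one is among the open problems of Neeb's survey [8, Section VIII]. For normed algebras the answer is clearly yes. It is also yes for commutative algebras: these are locally m-convex by Turpin [10], their characters are equicontinuous, and Gelfand theory applies to the completion. To our knowledge the general case has remained open.

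We show that the answer is no, even under strong additional assumptions. Our first example is a simple algebra. It is nuclear, metrizable and locally m-convex, and it is an inverse closed $*$-subalgebra of a $C^*$-algebra. Our second example is nuclear, locally m-convex and quasi-complete, so both theorems quoted above apply to it. Neither example is a topological subalgebra of any complete continuous inverse algebra.

The cause of the failure is the discontinuity of the spectral radius. We use Kakutani's weighted shift, which is a limit of nilpotent operators and has positive spectral radius, see [9]. The closest earlier work known to us is Dixon's semisimple Banach algebra with a dense nil subalgebra [3]. We combine Kakutani's shift with the topology of entire analytic elements for a group of automorphisms, a notion familiar from [2]. The automorphisms are inner on each matrix algebra, and they multiply the shift by arbitrary nonzero complex numbers.

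Section 2 shows that the openness of the unit group is the only axiom which can be lost in the completion. The two counterexamples are 3.6 and 4.3. In section 5 we use the formula for the derivative of the exponential mapping to show that local exponentiality is lost as well (5.3).

## 2. Continuous inverse algebras

**2.1. Definitions.** Algebras are complex, associative and unital, and subalgebras contain the unit. A *locally convex algebra* is an algebra $A$ with a Hausdorff locally convex topology for which the multiplication is jointly continuous. Its completion $\widehat A$ is again a locally convex algebra. We write $A^\times$ for the group of units. The *spectrum* of $x\in A$ is the set of all $\lambda\in\mathbb C$ with $\lambda-x\notin A^\times$.

We call $A$ a *continuous inverse algebra* if $A^\times$ is open and the inversion $A^\times\to A$ is continuous. Then every element has bounded spectrum, since $1-x/\lambda\to1$ for $\lambda\to\infty$.

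We call $A$ *locally m-convex* if its topology is given by seminorms with $p(xy)\le p(x)p(y)$. This property passes to subalgebras, products and completions.

A locally convex space is *quasi-complete* if its closed bounded subsets are complete. It is then sequentially complete, and so Mackey complete.

**2.2. Lemma.** *In a locally m-convex algebra the inversion is continuous on the group of units.*

*Proof.* For units $a$ and $x$ we have
$$x^{-1}-a^{-1}=(x^{-1}-a^{-1})(a-x)a^{-1}+a^{-1}(a-x)a^{-1}.$$
If $p$ is submultiplicative and $p(a^{-1})\,p(a-x)\le\frac12$, this gives
$$p(x^{-1}-a^{-1})\le 2\,p(a^{-1})^2\,p(a-x).\qquad\square$$

**2.3. Proposition.** *Let $A$ be a continuous inverse algebra.*

1. *For each continuous seminorm $p$ on $\widehat A$ there is a continuous seminorm $q$ such that $p(x^n)\le q(x)^n$ for all $x\in\widehat A$ and $n\ge1$.*
2. *The inversion is continuous on $\widehat A^\times$.*
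3. *Every closed subalgebra of $A$ is a continuous inverse algebra.*

*In particular, $\widehat A$ is a continuous inverse algebra if and only if $\widehat A^\times$ is open.*

The proof uses the standard Cauchy estimates for the resolvent, as in [10] and [4].

*Proof.* (1) Choose $q$ such that $x\in A$ and $q(x)<1$ imply $1-x\in A^\times$ and $p((1-x)^{-1}-1)\le1$. Fix $x\in A$. By the resolvent identity, $z\mapsto(1-zx)^{-1}-1$ is holomorphic for $|z|\,q(x)<1$, with Taylor coefficients $x^n$ for $n\ge1$. For each linear functional $\ell$ with $|\ell|\le p$, Cauchy's estimate gives $|\ell(x^n)|\le q(x)^n$. The Hahn–Banach theorem yields the inequality on $A$, and it extends to $\widehat A$ by continuity.

(2) Given $p$, choose a continuous seminorm $p'\ge p$ with $p(uv)\le p'(u)p'(v)$, and choose $q$ for $p'$ by (1). Suppose that $1-x\in\widehat A$ has the inverse $u$ and that $q(x)<1$. From
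$$u-1=x+\dots+x^{n-1}+x^nu \tag{a}$$
we get $p(u-1)\le q(x)/(1-q(x))$ by letting $n\to\infty$. So the inversion is continuous at $1$. It is continuous at each unit $a$, since $b^{-1}=(a^{-1}b)^{-1}a^{-1}$.

(3) Let $U$ be a balanced neighborhood of $0$ with $1-U\subset A^\times$, and let $2x\in U$. Then $(1-zx)^{-1}$ is holomorphic for $|z|<2$ and bounded on the circle $|z|=\frac32$. Cauchy's estimate gives $x^n\to0$. By (a), the inverse of $1-x$ lies in every closed subalgebra which contains $x$. So the units of such a subalgebra form a neighborhood of $1$, and hence an open set. $\square$

## 3. A metrizable counterexample

**3.1. The algebra.** Let $e_0,e_1,\dots$ be the standard basis of $\ell^2$. We write $\|x\|$ for the norm of a bounded operator $x$ on $\ell^2$, and $x_{kl}$ for its matrix entries.

Let $A_n$ consist of the block diagonal operators $\operatorname{diag}(a,a,a,\dots)$ with $a\in M_{2^n}(\mathbb C)$. Then $A_0\subset A_1\subset\dots$, and from now on we put
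$$A:=\bigcup_{n\ge0}A_n .$$
This is a $*$-algebra, and it is simple because each $A_n$ is. An element of $A$ is a unit of $A$ if and only if it is invertible as an operator.

For $z\in\mathbb C\setminus\{0\}$ we define
$$\sigma_z(x)_{kl}:=z^{k-l}x_{kl}.$$
On $A_n\cong M_{2^n}(\mathbb C)$ this is the conjugation by $\operatorname{diag}(1,z,\dots,z^{2^n-1})$. So $\sigma_z$ is an automorphism of $A$. It satisfies $\sigma_z(x)^*=\sigma_{1/\bar z}(x^*)$.

For $m\ge n$, writing indices as $k_0+2^nk_1$ identifies $A_m$ with $A_n\otimes M_{2^{m-n}}(\mathbb C)$. The normalized trace over the second factor defines a projection $E_n:A\to A_n$. It commutes with $\sigma_z$, since $\sigma_z$ is a tensor product of two conjugations. For $x\in A_m$, the element $E_nx$ is the Haar average of $uxu^*$ over the unitary group of the second factor. In particular $\|E_nx\|\le\|x\|$.

**3.2. The topology.** Let $U_n$ be the group of unitary elements of $A$ which commute with $A_n$. We put
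$$\delta_n(x):=\sup_{u\in U_n}\|ux-xu\|.$$
This is a seminorm which vanishes on $A_n$ and satisfies $\delta_n(x^*)=\delta_n(x)$. By the description of $E_n$ as an average and by the Leibniz rule,
$$\|x-E_nx\|\le\delta_n(x)\le2\|x\|,\qquad \delta_n(xx')\le\delta_n(x)\|x'\|+\|x\|\delta_n(x'). \tag{1}$$
For $j=0,1,2,\dots$ we define
$$|x|_j:=\|x\|+\sup_{n\ge0}2^{jn}\delta_n(x),\qquad p_j(x):=\max_{2^{-j}\le|z|\le2^j}|\sigma_z(x)|_j .$$
These numbers are finite, since
$$|x|_j\le3\cdot2^{jn}\|x\|\qquad\text{for }x\in A_{n+1}. \tag{2}$$
By (1), the $p_0\le p_1\le\dots$ are submultiplicative norms, and $p_j(x^*)=p_j(x)$. We equip $A$ with the topology which they define.

**3.3. Lemma.** *The algebra $A$ is a metrizable, locally m-convex, nuclear continuous inverse algebra with continuous involution.*

*Proof.* The operator norm is continuous on $A$, so $A^\times$ is open by 3.1. The inversion is continuous by 2.2. Only the nuclearity remains to be shown.

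Put $D_n:=E_{n+1}-E_n$. Then $D_nx=E_{n+1}(x-E_nx)$, so 3.2.(1) gives
$$\|D_nx\|\le\delta_n(x)\le2^{-(j+3)n}|x|_{j+3}.$$
The mapping $D_n$ has values in $A_{n+1}$ and commutes with each $\sigma_z$. Hence 3.2.(2) gives
$$p_j(D_nx)\le3\cdot8^{-n}\,p_{j+3}(x).$$
The rank of $D_n$ is at most $4^{n+1}$. By Auerbach's lemma, the nuclear norm of an operator of finite rank is at most its rank times its norm. So $D_n:(A,p_{j+3})\to(A,p_j)$ has nuclear norm at most $12\cdot2^{-n}$. The identity $E_0+\sum_nD_n$ is therefore nuclear between these normed spaces, for each $j$. $\square$

**3.4. Matrix entries in the completion.** The inclusion of $A$ into the bounded operators extends to a continuous homomorphism $\pi:\widehat A\to L(\ell^2)$. For $x\in\widehat A$ we write $x_{kl}:=\pi(x)_{kl}$.

**Lemma.** *For $x\in\widehat A$ and all $j,k,l\ge0$ we have $|x_{kl}|\le2^{-j|k-l|}\,p_j(x)$.*

*Proof.* For $x\in A$ and $z=2^{\pm j}$ we have $|z^{k-l}x_{kl}|\le\|\sigma_z(x)\|\le p_j(x)$. Both sides of the asserted inequality are continuous in $x$. $\square$

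**3.5. Kakutani's shift.** For $m\ge1$ let $\nu(m)$ be the exponent of $2$ in $m$. For $k\ge0$ we define an operator $S_k$ by
$$S_ke_{m-1}:=\begin{cases}e_m&\text{if }\nu(m)=k,\\ 0&\text{otherwise.}\end{cases}$$
The condition $\nu(m)=k$ means $m\equiv2^k \pmod{2^{k+1}}$. So $S_k$ is a matrix unit of $A_{k+1}$, and $\sigma_z(S_k)=zS_k$. By 3.2.(2) we have $p_j(S_k)\le3\cdot2^{j(k+1)}$. Hence the elements
$$T_n:=\sum_{k=0}^{n-1}2^{-k^2}S_k\in A_n$$
converge to an element $T\in\widehat A$.

The operator $W:=\pi(T)$ is the weighted shift of norm $1$ given by
$$We_{m-1}=w_me_m,\qquad w_m=2^{-\nu(m)^2}.$$
Since
$$\sum_{m=1}^n\nu(m)^2=\sum_{k\ge1}(2k-1)\Bigl\lfloor\frac n{2^k}\Bigr\rfloor\le n\sum_{k\ge1}\frac{2k-1}{2^k}=3n,$$
we have
$$w_1w_2\cdots w_n\ge8^{-n}. \tag{1}$$

**3.6. Theorem.** *The spectrum of $T$ in $\widehat A$ is $\mathbb C$. So the completion of the continuous inverse algebra $A$ is not a continuous inverse algebra.*

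*Proof.* Suppose that $(\lambda-T)v=1$ with $\lambda\in\mathbb C$ and $v\in\widehat A$. We apply $\pi$ and read off the column with index $0$:
$$\lambda v_{00}=1,\qquad \lambda v_{m0}=w_m\,v_{m-1,0}\quad\text{for }m\ge1 .$$
So $\lambda\ne0$, and 3.5.(1) gives
$$|v_{m0}|\ge|\lambda|^{-1}(8|\lambda|)^{-m}\qquad\text{for all }m.$$
This contradicts 3.4 as soon as $2^j>8|\lambda|$. Thus the spectrum of $T$ is $\mathbb C$. The second assertion follows from 2.1. $\square$

**3.7. Corollary.** *The algebra $A$ is not isomorphic, as a topological algebra, to a subalgebra of a complete continuous inverse algebra.*

*Proof.* The closure of such a subalgebra would be isomorphic to $\widehat A$. It would be a continuous inverse algebra by 2.3.(3), contrary to 3.6. $\square$

**3.8. Remark.** The algebra $A$ is hermitian in the sense of [1], that is, its self-adjoint elements have real spectrum. So the answer to Neeb's question is also negative within that class.

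## 4. A quasi-complete counterexample

The element $T$ is the limit of a sequence in $A$. One might hope that the difficulty disappears if Cauchy sequences converge, since this is enough for the usual applications. We now modify the example so that $T$ can be reached along an ultrafilter, but not from within any bounded set.

**4.1. The algebra.** We fix a free ultrafilter $\mathcal U$ on $\mathbb N=\{1,2,\dots\}$ and put
$$\Lambda:=\{\lambda\in\mathbb C^{\mathbb N}:\ \lim\nolimits_{\mathcal U}\lambda_n=1\}.$$
This set contains $\mathbf 1:=(1,1,\dots)$. Any finitely many coordinates of a point of $\Lambda$ can be prescribed freely. So evaluation embeds the polynomial algebra $A[s_1,s_2,\dots]$, with central variables $s_n$, into the product $A^\Lambda$.

Let $y\in A_1$ be given by $ye_m=(-1)^me_m$. Let $B\subset A[s_1,s_2,\dots]$ be the subalgebra generated by $y$ and by the elements
$$t_n:=s_nT_n,\qquad n\in\mathbb N .$$
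We equip $B$ with the topology induced from $A^\Lambda$. By 3.3 it is nuclear and locally m-convex.

Let $B_n$ be the subalgebra generated by $y,t_1,\dots,t_n$. We have $y^2=1$ and $yt_i=-t_iy$. The $T_i$ with $i\le n$ are strictly lower triangular in $A_n$, so any product of $2^n$ factors from $t_1,\dots,t_n$ vanishes. This has the following consequences.

1. Each $B_n$ is finite dimensional.
2. The ideal $J$ generated by all $t_n$ consists of nilpotent elements, and $B=\mathbb C1\oplus\mathbb Cy\oplus J$. The values of the elements of $J$ are strictly lower triangular.

Moreover, substituting $s_m=0$ for all $m>n$ maps $B$ into $B_n$. Hence:

3. An element of $B$ lies in $B_n$ if and only if it involves no variable $s_m$ with $m>n$.

**4.2. Lemma.** *Every bounded subset of $B$ is contained in some $B_n$.*

*Proof.* Consider a subset of $B$ which is contained in no $B_n$. By 4.1.(3) it contains elements $b_1,b_2,\dots$ such that the last variable occurring in $b_i$ is $s_{m_i}$, where $m_1<m_2<\dots$. The disjoint sets $\{m_{2i}\}$ and $\{m_{2i-1}\}$ cannot both belong to $\mathcal U$. After passing to a subsequence we may therefore assume that
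$$M:=\{m_i:i\in\mathbb N\}\notin\mathcal U .$$

For each $i$ choose a matrix entry $f_i\in\mathbb C[s_1,\dots,s_{m_i}]$ of $b_i$ in which $s_{m_i}$ occurs. Let $K\subset\mathbb C$ be the countable field generated by the coefficients of all $f_i$. We choose numbers $\lambda_1,\lambda_2,\dots$ successively, with $\lambda_n$ transcendental over $K(\lambda_1,\dots,\lambda_{n-1})$. This excludes only countably many values at each step, so we may also require the following.

- If $n\notin M$, then $|\lambda_n-1|<1/n$.
- If $n=m_i$, then $|f_i(\lambda_1,\dots,\lambda_n)|>i$.

The second requirement can be met because $\lambda_1,\dots,\lambda_{n-1}$ are algebraically independent over $K$, so that $f_i(\lambda_1,\dots,\lambda_{n-1},s_n)$ is a nonconstant polynomial in $s_n$.

Since $\mathbb N\setminus M\in\mathcal U$ and $\mathcal U$ is free, the sequence $\lambda$ lies in $\Lambda$. Thus $b\mapsto\|b(\lambda)\|$ is a continuous seminorm on $B$. It satisfies $\|b_i(\lambda)\|>i$, so the subset is unbounded. $\square$

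**4.3. Theorem.** *The algebra $B$ is a quasi-complete, nuclear, locally m-convex continuous inverse algebra of countable dimension. Its completion contains an element $t$ with spectrum $\mathbb C$. So $\widehat B$ is not a continuous inverse algebra, and $B$ is not a topological subalgebra of any complete continuous inverse algebra.*

*Proof.* By 4.2 and 4.1.(1), the closed bounded subsets of $B$ are compact. So $B$ is quasi-complete.

Write $b\in B$ as $\alpha+\beta y+c$ with $c\in J$. Since $J$ is a nil ideal, $b$ is a unit if and only if $\alpha+\beta\ne0$ and $\alpha-\beta\ne0$. By 4.1.(2),
$$\alpha+\beta=b(\mathbf 1)_{00},\qquad\alpha-\beta=b(\mathbf 1)_{11}.$$
These are continuous functions of $b$, so $B^\times$ is open. The inversion is continuous by 2.2.

The completion $\widehat B$ is the closure of $B$ in $\widehat A^{\,\Lambda}$. For each $\lambda\in\Lambda$ we have
$$\lim\nolimits_{\mathcal U}t_n(\lambda)=\lim\nolimits_{\mathcal U}\lambda_nT_n=T .$$
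So the constant function $t$ with value $T$ belongs to $\widehat B$. The evaluation at $\mathbf 1$ is a unital homomorphism $\widehat B\to\widehat A$ which maps $t$ to $T$. By 3.6 the spectrum of $t$ is $\mathbb C$. The last assertion follows as in 3.7. $\square$

## 5. Consequences for Lie groups

**5.1. Results.** Lie groups are modelled on locally convex spaces, as in [8]. A Lie group is *locally exponential* if it has a smooth exponential mapping which is a local diffeomorphism at $0$. We use the following known facts.

1. If $C$ is a Mackey complete continuous inverse algebra, then $C^\times$ is a locally exponential Lie group. Its Lie algebra is $C$ with the commutator bracket. See [4].
2. If $C$ is in addition locally m-convex, then $C^\times$ is regular in the sense of Milnor. See [5].
3. Let $H$ be a Lie group with complete Lie algebra $\mathfrak h$ and with a smooth exponential mapping. Then the left trivialized derivative of $\exp$ at $x\in\mathfrak h$ is
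$$u\mapsto\int_0^1\operatorname{Ad}(\exp(-sx))u\,ds .$$
This is due to Grabowski [6]. See also [8, Section II.5], and [7, 5.10] for regular Lie groups.

**5.2. Lemma.** *For $\lambda\in\mathbb C\setminus\{0\}$ the equation $[T,v]-\lambda v=y$ has no solution $v\in\widehat A$.*

*Proof.* Let $v$ be a solution. For $d\in\mathbb Z$ let $v^{(d)}$ be the operator which has the entries $v_{kl}$ for $k-l=d$, and $0$ elsewhere. By 3.4,
$$\|v^{(d)}\|\le2^{-j|d|}\,p_j(v)\qquad\text{for all }j. \tag{1}$$
The entries of $W$ lie on the diagonal $d=1$, and those of $y$ lie on the diagonal $d=0$. So the equation splits into
$$[W,v^{(d-1)}]-\lambda v^{(d)}=\begin{cases}y&\text{for }d=0,\\0&\text{for }d\ne0.\end{cases}$$

For $d<0$ and each $r\ge1$ we get $\|v^{(d)}\|\le(2/|\lambda|)^r\,\|v^{(d-r)}\|$. By (1) the right hand side tends to $0$ for $r\to\infty$. Hence $v^{(d)}=0$ for $d<0$, and $v^{(0)}=-y/\lambda$.

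Since $Wy=-yW$, we have $[W,W^dy]=2W^{d+1}y$. By induction,
$$v^{(d)}=-\lambda^{-1}(2/\lambda)^d\,W^dy\qquad\text{for }d\ge0 .$$
We apply this operator to $e_0$ and use 3.5.(1) to get $\|v^{(d)}\|\ge|\lambda|^{-1}(4|\lambda|)^{-d}$. This contradicts (1). $\square$

**5.3. Theorem.** *The group $G=B^\times$ is a regular, locally exponential Lie group whose Lie algebra $\mathfrak g$ is nuclear and quasi-complete. The completion $\widehat{\mathfrak g}$ is not the Lie algebra of any locally exponential Lie group.*

*More precisely, let $H$ be a Lie group with Lie algebra $\widehat{\mathfrak g}$ and with a smooth exponential mapping. Then the derivative of $\exp$ at $\varepsilon t$ is not surjective for any real $\varepsilon\ne0$.*

*Proof.* The assertions on $G$ follow from 4.3, 5.1.(1) and 5.1.(2). The Lie algebra $\widehat{\mathfrak g}$ is $\widehat B$ with the commutator bracket.

Put $x=\varepsilon t$. For each continuous submultiplicative seminorm $p$ on $\widehat B$ we have $p([x,u])\le2p(x)p(u)$. So the power series of an entire function $f$ defines a continuous operator $f(\operatorname{ad}x)$ on $\widehat B$, and this operator depends multiplicatively on $f$.

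The curve $c(s)=\operatorname{Ad}(\exp(-sx))u$ satisfies $c'=-[x,c]$ and $c(0)=u$. Hence $e^{s\operatorname{ad}x}c(s)$ is constant, and $c(s)=e^{-s\operatorname{ad}x}u$. By 5.1.(3), the left trivialized derivative of $\exp$ at $x$ is $\kappa(\operatorname{ad}x)$, where
$$\kappa(z)=\frac{1-e^{-z}}z=(z-2\pi i)\,g(z)$$
with an entire function $g$.

Suppose that $y=\kappa(\operatorname{ad}x)u$ for some $u\in\widehat B$. Then $v:=\varepsilon\,g(\operatorname{ad}x)u$ satisfies
$$[t,v]-\frac{2\pi i}{\varepsilon}\,v=y .$$
Evaluating at $\mathbf 1\in\Lambda$ we get a contradiction to 5.2. So the derivative of $\exp$ at $\varepsilon t$ is not surjective. Since $\varepsilon t\to0$ for $\varepsilon\to0$, the exponential mapping of $H$ is not a local diffeomorphism at $0$. $\square$

The same proof shows that the nuclear Fréchet Lie algebra $\widehat A$ belongs to no locally exponential Lie group.
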